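\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\alc}{\mathcal{A}}
\newcommand{\Est}{E_{\mathrm{st}}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tD}{\widetilde{\Delta}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The stringy $E$-function of moduli spaces]{The Weyl alcove and the stringy $E$-function of moduli spaces of principal bundles on curves}
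\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stringy $E$-function of the moduli space of rank-2 bundles with trivial determinant on a curve was found by Kiem and Li in 2004, by means of an explicit desingularization. We compute this invariant for the moduli space of semistable $G$-bundles for every simply connected simple group $G$, and, in every topological type, for every reductive group with such a derived group. The answer is a closed formula, which is an analogue for the extended Dynkin diagram of the formula of Laumon and Rapoport. The proof replaces the desingularization by an Euler characteristic computation, first on a Bruhat--Tits building and then on the Weyl alcove. As applications, we determine the stringy Euler number for all simply connected simple groups, and show that in odd genus the stringy $E$-function of these groups is never a polynomial.
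\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the stringy invariants of moduli spaces}

Fix a compact Riemann surface $C$ of genus $g\geq 2$ and a connected complex reductive group $G$. The semistable $G$-bundles on $C$ of topological type $\delta\in\pi_1(G)$ have a normal projective moduli space $M_G^\delta$ \cite{Ram}. The cohomology of the corresponding stack is determined by the recursion of Atiyah and Bott \cite{AB}, which was solved in closed form by Zagier \cite{Zag} for $\GL_r$, and by Laumon and Rapoport \cite{LR} in general. For vector bundles of coprime rank and degree, this gives the Hodge numbers of the moduli space. In almost all other cases $M_G^\delta$ is singular, and one has two standard substitutes for the Hodge polynomial. The first comes from intersection cohomology, and is now well understood \cite{Kir,MR,BDIKP}. The second is Batyrev's \emph{stringy $E$-function} $\Est$ \cite{Bat98}, which is built from the strata and the discrepancies of a resolution of singularities.

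Much less is known about the second invariant. For $G=\SL_2$, it was computed by Kiem \cite{Kiem} in genus 3 and by Kiem and Li \cite{KL} in every genus $g\geq3$, by following the three blow-ups of Kirwan's desingularization. This one example has been influential: Satriano and Usatine \cite{SU} recently used it to disprove Batyrev's conjecture on the non-negativity of stringy Hodge numbers. For vector bundles of higher rank, Groechenig, Wyss and Ziegler \cite{GWZ} showed that a $p$-adic volume \emph{twisted by a gerbe} recovers intersection cohomology (see also \cite{GS}). We are not aware of any computation of $\Est(M_G^\delta)$ outside type $A$. There, besides the singularities coming from Levi subgroups, the moduli space has quotient singularities coming from semisimple subgroups of maximal rank, and an explicit resolution seems out of reach.

In this paper, we compute $\Est(M_G^\delta)$ whenever the derived group of $G$ is simple and simply connected. The result, Theorem \ref{thm:main}, is a finite alternating sum over the proper subsets $I$ of the \emph{extended} Dynkin diagram, averaged over the symmetries of the diagram which come from the center. Each term is the product of the Atiyah--Bott series of a subgroup $L_I\subset G$ and an elementary rational function. In the formula of \cite{LR}, the corresponding function is a sum over the lattice points in a cone. Here it is a sum over a whole lattice, because the cones attached to the faces of the alcove fit together into a complete fan.

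The first step of the proof is a McKay correspondence for reductive quotients, Theorem \ref{thm:mckay}. For finite groups, such a statement goes back to Batyrev \cite{Bat99} and Denef and Loeser \cite{DL}. Our version should be regarded as a Hodge-theoretic form of the orbifold formula of \cite{GWZ}, in which the volume is a limit of a generating series of twisted points; a related description of stringy invariants is given in \cite{HSU}. We include a direct proof of the form we need. Its main device, the integration of the Euler characteristic of a convex subset of a building, is borrowed from Kottwitz \cite{Kot}, and the convex function we use is the non-archimedean Kempf--Ness function (cf. \cite{Bur}).

The contents of the paper are the following.
\begin{itemize}
\item In \S\ref{sec:main}, we set up the notation and state our results.
\item In \S\ref{sec:rank1}, we show how the method recovers the formula of Kiem and Li.
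\item \S\ref{sec:building} contains the proof of the McKay correspondence.
\item In \S\ref{sec:sectors}, we describe the twisted sectors of $M_G^\delta$ in terms of the alcove.
\item In \S\ref{sec:inversion}, we sum their contributions and obtain the closed formula.
\item Finally, \S\ref{sec:appl} gives the applications and the example of the group $G_2$.
\end{itemize}

\section{Stringy $E$-functions and statement of the main results}\label{sec:main}

\subsection{$E$-polynomials and the stringy $E$-function}
We denote by $E(Y)\in\Z[u,v]$ the Hodge--Deligne polynomial of the compactly supported cohomology of a complex variety $Y$, and we set $q=uv$ throughout.

Let $X$ be a variety with Gorenstein canonical singularities, and let $\widetilde X\to X$ be a log resolution with exceptional divisors $D_j$ and discrepancies $k_j$. For a set $A$ of indices, let $D_A^\circ$ be the locus of points lying on $D_j$ precisely for $j\in A$. The function
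\begin{equation}\label{eq:defst}
\Est(X)=\sum_A E(D_A^\circ)\prod_{j\in A}\frac{q-1}{q^{k_j+1}-1}
\end{equation}
does not depend on the resolution, and its limit at $u=v=1$ is the \emph{stringy Euler number}. If $X$ has a crepant resolution, then $\Est(X)$ is a polynomial. If $X$ is projective, then \cite[Theorem 3.7]{Bat98}
\begin{equation}\label{eq:PD}
\Est(X)(u,v)=q^{\dim X}\Est(X)(u^{-1},v^{-1}).
\end{equation}

For a quotient stack $\YY=[Y/K]$ with $K\subset\GL_n$, one sets $E(\YY)=E(Y\times^K\GL_n)/E(\GL_n)$; this depends only on $\YY$ (see \cite{BD}). If $\YY$ is smooth and $z$ is an automorphism of $\YY$, we introduce the power series
\[
\Pi(\YY;z)=\sum_{i,a,b}(-1)^i\operatorname{tr}\bigl(z\mid \mathrm{Gr}_F^a\mathrm{Gr}^W_{a+b}H^i(\YY,\C)\bigr)u^av^b,
\]
and write $\Pi(\YY)$ when $z=1$. For a smooth quotient stack of finite type and pure dimension, Poincar\'e duality on $Y\times^K\GL_n$ and the Leray spectral sequence give
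\begin{equation}\label{eq:PiE}
\Pi(\YY)=q^{\dim\YY}E(\YY)(u^{-1},v^{-1}).
\end{equation}

\subsection{Twisted sectors}
Let $H$ be a connected reductive group acting on a smooth irreducible variety $R$, with a good quotient $\pi\colon R\to X$ onto a variety $X$. We make two assumptions.
\begin{enumerate}[(a)]
\item There is an open subset $X^\circ\subset X$ over which $\pi$ is a principal $H$-bundle, and the complement of $\pi^{-1}(X^\circ)$ has codimension at least 2 in $R$.
\item If $\gamma\in H$ has finite order and fixes $y\in R$, then $\gamma$ acts on $T_yR$ with determinant 1, and its eigenvalues $\zeta$ and $\zeta^{-1}$ have the same multiplicity, for every $\zeta$.
\end{enumerate}
For $m\geq1$, consider the smooth stack
\[
\bigsqcup_{\gamma}\,[R^\gamma/Z_H(\gamma)],
\]
where $\gamma$ runs over the conjugacy classes of $H$ with $\gamma^m=1$. It classifies the objects of $[R/H]$ together with an automorphism of order dividing $m$, so it depends only on the stack $[R/H]$. Its connected components $\YY$ are the \emph{twisted sectors}, and we set
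\[
e_m=\sum_{\YY}E(\YY)\,q^{(\dim X-\dim\YY)/2}.
\]

\begin{theorem}\label{thm:mckay}
Under assumptions \textup{(a)} and \textup{(b)}, the variety $X$ has Gorenstein canonical singularities. For $m$ sufficiently divisible, $e_m$ is a polynomial in $m$ with coefficients in $\Q(u,v)$, and the constant term of this polynomial is $\Est(X)$.
\end{theorem}

\subsection{The extended Dynkin diagram}\label{sec:notation}
From now on, $G$ is a connected reductive group whose derived group is simple and simply connected. Let $Z$ be its center, $T$ a maximal torus, and $N$ the number of positive roots. We denote by $\mathfrak t'$ the real span of the coroots, equipped with an inner product invariant under the Weyl group $W$, and by $Q^\vee\subset P^\vee\subset\mathfrak t'$ the coroot and coweight lattices.

Let $\tD$ consist of the simple roots and the lowest root $\alpha_0$. The corresponding coroots generate $Q^\vee$, subject to the single relation
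\begin{equation}\label{eq:comarks}
\sum_{\alpha\in\tD}a_\alpha\alpha^\vee=0,\qquad a_\alpha\in\Z_{>0},\quad a_{\alpha_0}=1.
\end{equation}
The closed fundamental alcove $\alc\subset\mathfrak t'$ is a simplex whose walls are indexed by $\tD$. Its stabilizer $\Omega\subset P^\vee\rtimes W$ is isomorphic to $P^\vee/Q^\vee$. An element $z\in\Omega$ acts on $T$ through its linear part, which lies in $W$ and permutes $\tD$.

Each proper subset $I\subsetneq\tD$ is a system of simple roots of a connected reductive subgroup $L_I\subset G$ containing $T$. We use the following notation.
\begin{itemize}
\item $W_I$ is the Weyl group of $L_I$, $N_I$ is the number of its positive roots, and $2\rho_I$ is their sum.
\item $m_\alpha=2-\langle2\rho_I,\alpha^\vee\rangle\geq2$ for $\alpha\in\tD\setminus I$.
\item $\Lambda_I=X_*(T)/\Z I^\vee=\pi_1(L_I)$, and $\Lambda_I(\delta)$ is the fiber of $\Lambda_I\to\pi_1(G)$ over $\delta$.
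\item $\mathfrak a_I$ is the orthogonal complement of $I^\vee$ in $\mathfrak t'$. We write $\nu\mapsto\bar\nu$ for the projection $\Lambda_I\to\mathfrak a_I$ along $I^\vee$ and the central cocharacters of $G$.
\item $V_I=\bigoplus_{d\geq 1}V_{I,d}$ is the graded space of indecomposables of the polynomial ring $\mathrm{Sym}(X^*(T)_\Q)^{W_I}$.
\end{itemize}
By \eqref{eq:comarks}, for every $\nu\in\Lambda_I$ there is a unique expression
\begin{equation}\label{eq:coords}
\bar\nu=\sum_{\alpha\notin I}c_\alpha(\nu)\,\overline{\alpha^\vee}\quad\text{with}\quad\min_{\alpha\notin I}c_\alpha(\nu)=0.
\end{equation}
We set $\|\nu\|=\sum_{\alpha\notin I}m_\alpha c_\alpha(\nu)$.

Now let $z\in\Omega$ satisfy $zI=I$, and let $o(I,z)$ be the number of $z$-orbits on $\tD\setminus I$. With $\chi_d(t)=\det(1-tz\mid V_{I,d})$, we define
\begin{equation}\label{eq:P}
P_I(z)=\frac{\chi_1(u)^g\chi_1(v)^g}{\chi_1(q)}\prod_{d\geq2}\frac{\chi_d(uq^{d-1})^g\,\chi_d(vq^{d-1})^g}{\chi_d(q^{d-1})\,\chi_d(q^d)}
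\end{equation}
and
\[
S_I(z)=\sum_{\nu\in\Lambda_I(\delta),\ z\nu=\nu}q^{\|\nu\|}.
\]

\subsection{The main results}

\begin{theorem}\label{thm:main}
Let $G$ be as above and $\delta\in\pi_1(G)$. Assume that $g\geq2$, and that $g\geq3$ if $G$ has type $A_1$. Then:
\begin{enumerate}[(i)]
\item The stringy $E$-function of $M_G^\delta$ is
\begin{equation}\label{eq:main}
\Est(M_G^\delta)=\frac{(1-q)^{\dim Z}}{|\Omega|}\sum_{z\in\Omega}\ \sum_{\substack{I\subsetneq\tD\\ zI=I}}(-1)^{o(I,z)-1}q^{(g-1)(N-N_I)}P_I(z)\,S_I(z).
\end{equation}
\item If $z$ fixes no element of $\Lambda_I(\delta)$, then $S_I(z)=0$. Otherwise, choose a fixed element $\nu_0$, and set $b_\alpha(\mu)=c_\alpha(\nu_0)+\mu a_\alpha$. Then
\begin{equation}\label{eq:S}
S_I(z)=\sum_{\mu\in\Q/\Z}\frac{q^{\sum_\alpha m_\alpha\{b_\alpha(\mu)\}}\Bigl(1-q^{\sum_{\alpha:\,b_\alpha(\mu)\in\Z}m_\alpha}\Bigr)}{\prod_{O}\bigl(1-q^{\sum_{\alpha\in O}m_\alpha}\bigr)},
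\end{equation}
where $\alpha$ runs over $\tD\setminus I$, $O$ runs over the $z$-orbits in this set, and $\{\cdot\}$ is the fractional part.
\end{enumerate}
\end{theorem}

The sum \eqref{eq:S} is finite, since a term vanishes unless some $b_\alpha(\mu)$ is an integer. For semisimple $G$, we have $\delta=0$, we may take $\nu_0=0$, and we write $M_G$ for the moduli space.

\begin{corollary}\label{cor:appl}
Let $G$ be simple and simply connected, and let $g$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item The stringy Euler number of $M_G$ is $\varphi(r)\,r^{2g-2}$ if $G=\SL_r$, where $\varphi$ is Euler's function. It is zero for all other $G$.
\item Suppose that $g$ is odd, or that $\Omega$ acts on $\tD$ by even permutations, as it does in types $A_{2k}$, $E_6$, $E_8$, $F_4$ and $G_2$. Then $\Est(M_G)$ is not a polynomial. In particular, $M_G$ has no crepant resolution.
\end{enumerate}
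\end{corollary}

\begin{remark}
The function $\Est$ is multiplicative, and $M_{\SL_2}=\mathbb P^3$ in genus 2. Theorem \ref{thm:main} therefore determines $\Est(M_G)$ for all simply connected semisimple groups and all $g\geq 2$. We do not treat groups whose derived group is not simply connected; their twisted sectors involve bundles with disconnected structure group.
\end{remark}

\subsection{Plan of the proofs}
We write $M_G^\delta$ as a quotient by the adjoint group $H=G/Z$ and apply Theorem \ref{thm:mckay}. The conjugacy classes of finite order in $H$ are the rational points of $\alc/\Omega$, and the twisted sectors attached to a point of the face of type $J$ are made of semistable $L_J$-bundles. Taking the constant term in $m$ replaces the number of points in an open face by its Euler characteristic with compact support. This gives an alternating sum over the faces (Proposition \ref{prop:alcove}). We then solve the Atiyah--Bott recursion for each $L_J$, keeping track of the action of $\Omega$ (Proposition \ref{prop:inv}), and exchange the order of summation.

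\section{The case of rank 1}\label{sec:rank1}

Before giving the proofs, we go through the computation for $G=\SL_2$. Set
\[
\mathsf p_1^{\pm}=\frac{(1\mp u)^g(1\mp v)^g}{1\mp q},\qquad
\mathsf p_d=\frac{(1-uq^{d-1})^g(1-vq^{d-1})^g}{(1-q^{d-1})(1-q^d)}\quad(d\geq2).
\]
For $m$ even, there are three kinds of conjugacy classes with $\gamma^m=1$ in $\mathrm{PGL}_2$.
\begin{enumerate}
\item The identity gives the stack of semistable bundles. By \cite{AB}, its series $\Pi$ is $\mathsf p_2-q^{g+1}\mathsf p_1^+/(1-q^2)$.
\item There are $m/2-1$ classes whose centralizer is a torus. Each gives the stack of line bundles of degree 0, with series $\mathsf p_1^+$.
\item The involution has a disconnected centralizer, which acts by $L\mapsto L^{-1}$. The series is $(\mathsf p_1^++\mathsf p_1^-)/2$.
\end{enumerate}
In the last two cases, $(\dim M_G-\dim\YY)/2=g-1$. Setting $m=0$ and using \eqref{eq:PD} and \eqref{eq:PiE}, we obtain
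\begin{equation}\label{eq:KL}
\Est(M_{\SL_2})=\mathsf p_2-\frac{q^{g+1}}{1-q^2}\,\mathsf p_1^+-\frac{q^{g-1}}2\bigl(\mathsf p_1^+-\mathsf p_1^-\bigr),
\end{equation}
which is the formula of \cite{KL}. The two terms containing $\mathsf p_1^+$ combine to
\[
-\frac{q^{g-1}}{2}\,\mathsf p_1^+\sum_{\nu\in\Z}q^{2|\nu|}.
\]
This is the term $z=1$, $I=\emptyset$ of \eqref{eq:main}. The two half-lines $\nu>0$ and $\nu<0$ come from the unstable strata at the two endpoints of the alcove, and $\nu=0$ comes from its interior.

\section{The building and the volume of a quotient}\label{sec:building}

In this section, we prove Theorem \ref{thm:mckay}.

\subsection{Reductions}
The variety $X$ has rational singularities \cite{Bou}. The complement of $X^\circ$ has codimension at least 2, since the preimage of a divisor of the normal variety $X$ contains a divisor of $R$. The stabilizer of a point with closed orbit is reductive, so its elements of finite order are dense, and by (b) it acts trivially on the fiber of $K_R$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, $K_R$ descends to a line bundle on $X$, which agrees with the canonical bundle on $X^\circ$. Hence $X$ is Gorenstein, and its singularities are canonical.

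Both $\Est(X)$ and $e_m$ satisfy inclusion--exclusion for open covers of $X$. We may thus assume that $X$ is affine, and that $K_X$ has a generator $\omega$. We embed $H$ in $\GL_n$ and replace $(R,H)$ by $(U,\GL_n)$, where $U=R\times^H\GL_n$. This does not change the quotient stack, and it preserves (a) and (b), since adjoint representations of connected reductive groups satisfy the conditions in (b). The variety $U$ is affine, and we fix a closed equivariant embedding into a representation $\mathbb V=\bigoplus_\psi\mathbb V_\psi$, decomposed into weight spaces for the diagonal torus.

The form $\omega$ and an invariant volume form on $\GL_n$ define an invariant volume form on the preimage $U^\circ$ of $X^\circ$. By (a), it extends to a nowhere vanishing form $\omega_U$ on $U$.

\subsection{Cells}
Let $\Psi$ be the set of nonzero linear forms on $\R^n$ found among the coordinates, the roots, the weights of $\mathbb V$, and the differences of these weights. The hyperplanes $\psi=j$, with $\psi\in\Psi$ and $j\in\Z$, cut $\R^n$ into bounded, relatively open polytopes, which we call \emph{cells}.

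The group $\Z^n\rtimes\Sigma_n$ permutes the cells with finitely many orbits; let $\mathcal C$ be a set of representatives. The stabilizer of a cell is finite, so it lies in the affine Weyl group. It preserves the facet of the affine root arrangement containing the cell, and therefore fixes the cell pointwise.

Fix $m$ such that $\frac1m\Z^n$ meets every cell; in particular, it contains all vertices. For a rational point $b$ of a cell $c$, the fixed locus and the centralizer of $\gamma=\exp(2\pi ib)$ depend only on $c$. Denote by $e(c)$ the contribution of $\gamma$ to the sums $e_{m'}$. For every multiple $m'$ of $m$, we have
\[
e_{m'}=\sum_{c\in\mathcal C}\#\bigl(c\cap\tfrac1{m'}\Z^n\bigr)\,e(c).
\]
By Ehrhart's theorem and reciprocity, this is a polynomial in $m'$ with constant term $\sum_c(-1)^{\dim c}e(c)$. It remains to prove that
\begin{equation}\label{eq:goal}
\Est(X)=\sum_{c\in\mathcal C}(-1)^{\dim c}e(c).
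\end{equation}
Note that the exponents $(\dim X-\dim\YY)/2$ are integers, by (b).

We spread out all of the above, together with a log resolution of $X$, over a finitely generated subring $A\subset\C$ containing $1/m$ and $\zeta=e^{2\pi i/m}$. Enlarging $A$, we may assume that all the properties above hold on every fiber, with (b) required for $\gamma^m=1$. By \cite{Ses}, there are homogeneous invariants $f_1,\dots,f_s\in A[\mathbb V]$ of positive degree which cut out the nullcone in every geometric fiber. We may assume that their restrictions to $U$ are pulled back from $X$.

After clearing denominators, \eqref{eq:goal} is an equality of the $E$-polynomials of two varieties. Katz's theorem \cite[Theorem 6.1.2]{HRV} states that two varieties have the same $E$-polynomial if they have models over $A$ with the same number of points over every finite field $k$ receiving a map from $A$. It is thus enough to prove \eqref{eq:goal} with $E$ replaced by the number of $k$-points and $q$ by $Q=|k|$.

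Fix such a field, and let $\OO=k[[t]]$ and $F=k((t))$. Changing variables to the resolution (cf. \cite{Bat99,Ito}), we see that the left-hand side of \eqref{eq:goal} becomes
\begin{equation}\label{eq:vol}
Q^{\dim X}\int_{X(\OO)\cap X^\circ(F)}|\omega|.
\end{equation}

\subsection{A convex subset of the building}
Let $\BB$ be the extended building of $\GL_n(F)$, that is, the space of norms on $F^n$ \cite{BT}. It contains the standard apartment $\R^n$, and the translates of our cells form a cell decomposition of $\BB$, whose $\GL_n(F)$-orbits are indexed by $\mathcal C$. Set $\tau=t^{1/m}$ and $\OO'=k[[\tau]]$. If $b=\lambda/m\in c$, with $\lambda$ a diagonal cocharacter, then the stabilizer of $b$, and of $c$, is the compact open subgroup
\[
K_c=\GL_n(F)\cap\lambda(\tau)\GL_n(\OO')\lambda(\tau)^{-1}.
\]

For $y=\sum y_\psi\in U^\circ(F)$ and $b\in\R^n$, set
\[
\phi_y(b)=\max_\psi\bigl(\psi(b)-\val y_\psi\bigr),\qquad\text{where }\val t=1.
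\]
This function is convex, and it is affine on each closed cell. For $b=\lambda/m$, it equals $-\val(\lambda(\tau)^{-1}y)$, which is unchanged when $y$ is moved by the stabilizer of $b$. Hence the rule $\phi_{hy}(hb)=\phi_y(b)$ extends it to a convex function on $\BB$. The set
\[
B(y)=\{b\in\BB\mid\phi_y(b)\leq0\}
\]
is closed and convex, and it is a union of cells.

\begin{lemma}\label{lem:convex}
The set $B(y)$ consists of finitely many cells. It is nonempty if and only if $\pi(y)\in X(\OO)$.
\end{lemma}

\begin{proof}
The map $h\mapsto h^{-1}y$ identifies $\GL_n$ with a fiber of $U\to X$, so it is a closed immersion into $\mathbb V$. Hence, for a vertex $b$ and a real number $r$, the set of $h\in\GL_n(F)$ with $\phi_y(hb)\leq r$ is compact. Since stabilizers are open, only finitely many vertices of $\BB$ satisfy $\phi_y\leq r$. This proves the first claim, and shows that $\phi_y$ attains its minimum $\mu$ at a vertex. Translating $y$, we may assume that this vertex is $b=\lambda/m\in\R^n$.

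If $\mu\leq0$, then $\lambda(\tau)^{-1}y\in U(\OO')$, and so $\pi(y)\in X(\OO')\cap X(F)=X(\OO)$.

Suppose now that $\mu>0$ and $\pi(y)\in X(\OO)$. The vector $w=\tau^{m\mu}\lambda(\tau)^{-1}y$ lies in $\mathbb V(\OO')$. Its reduction $\bar w\in\mathbb V(k)$ involves exactly those weights $\psi$ which attain the maximum defining $\phi_y(b)$. These satisfy $\psi(b)\equiv\mu$ modulo $\Z$, so $\bar w$ is an eigenvector of $\gamma=\lambda(\zeta)$. Moreover, $f_i(y)\in\OO$ implies that $f_i(\bar w)=0$ for all $i$, so $\bar w$ is unstable.

By Kempf's theorem \cite[Theorems 3.4 and 4.2]{Kem}, the optimal destabilizing cocharacters of $\bar w$ determine a parabolic subgroup defined over $k$, and each maximal torus of this subgroup contains exactly one of them. As $\gamma$ fixes the line through $\bar w$, it normalizes the parabolic subgroup, and thus lies in it. Being semisimple, $\gamma$ lies in a maximal $k$-torus of this subgroup. We obtain a cocharacter $\eta$, defined over $k$ and commuting with $\gamma$, which drives $\bar w$ to 0.

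The centralizer of $\gamma$ is a product of general linear groups, so $l\eta l^{-1}$ is diagonal for one of its $k$-points $l$. The element $\lambda(\tau)l\lambda(\tau)^{-1}$ lies in $\GL_n(F)$ and fixes $b$. Applying it to $y$, we may assume that $\eta$ is diagonal. Then $\psi(\eta)>0$ for all weights attaining the maximum, and hence $\phi_y(b-\epsilon\eta)<\mu$ for small $\epsilon>0$. This is a contradiction.
\end{proof}

A nonempty convex subset of $\BB$ is contractible. By Lemma \ref{lem:convex}, the sum $\sum_{c\subset B(y)}(-1)^{\dim c}$ is therefore equal to 1 if $\pi(y)\in X(\OO)$, and to 0 otherwise.

\subsection{Integration}
For $c\in\mathcal C$ and $b=\lambda/m\in c$, set $U_c=U(F)\cap\lambda(\tau)U(\OO')$. The number of translates of $c$ contained in $B(y)$ is
\[
\vol\{h\in\GL_n(F)\mid h^{-1}y\in U_c\}\big/\vol(K_c).
\]
By Hilbert's Theorem 90, $U^\circ(F)\to X^\circ(F)$ is a principal $\GL_n(F)$-bundle, and the complement of $U^\circ(F)$ in $U(F)$ has measure zero. Fubini's theorem thus gives
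\begin{equation}\label{eq:EP}
\int_{X(\OO)\cap X^\circ(F)}|\omega|=\sum_{c\in\mathcal C}(-1)^{\dim c}\,\frac{\int_{U_c}|\omega_U|}{\vol(K_c)}.
\end{equation}

Let $\gamma=\lambda(\zeta)$. Multiplication by $\lambda(\tau)^{-1}$ preserves $\omega_U$, and identifies $U_c$ with the set of arcs $y'\in U(\OO')$ satisfying $y'(\zeta\tau)=\gamma^{-1}y'(\tau)$. Such an arc is centered at a point $x\in U^\gamma(k)$. Choose \'etale coordinates at $x$ which are eigenfunctions of $\gamma$. In these coordinates, the arcs centered at $x$ form the set $\prod_j\tau^{n_j}\OO$, where $1\leq n_j\leq m$ and $\zeta^{-n_j}$ are the eigenvalues of $\gamma$ on $T_xU$. As $\omega_U$ does not vanish at $x$, this set has volume $Q^{-\sum n_j/m}$. By (b), we have $\sum n_j/m=(\dim U+\dim_xU^\gamma)/2$, and so
\[
\int_{U_c}|\omega_U|=\sum_{x\in U^\gamma(k)}Q^{-(\dim U+\dim_xU^\gamma)/2}.
\]
The same computation for the conjugation action of $\gamma$ on $\GL_n$ gives
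\[
\vol(K_c)=\#Z(\gamma)(k)\cdot Q^{-(n^2+\dim Z(\gamma))/2}.
\]
After multiplication by $Q^{\dim X}$, the quotient of these two expressions is the counting version of $e(c)$. Comparing \eqref{eq:EP} with \eqref{eq:vol}, we obtain \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:mckay}.

\section{Moduli spaces and their twisted sectors}\label{sec:sectors}

\subsection{Framed bundles}
We write $\Bun_L^\nu$ for the stack of $L$-bundles of type $\nu\in\pi_1(L)$, and $\Bun_L^{\nu,ss}$ for its semistable part. For connected reductive $L$, these stacks are smooth and irreducible of dimension $(g-1)\dim L$. We use two standard facts \cite{Ram,RR}. An $L$-bundle $E$ is semistable if and only if $\ad E$ is semistable. In this case, the vector bundle associated to any representation on which the connected center of $L$ acts by scalars is also semistable.

Fix $p\in C$, and let $R$ classify the bundles $E\in\Bun_G^{\delta,ss}$ together with a trivialization of the fiber $E_p$. The center acts trivially on $R$, so we have an action of $H=G/Z$.

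\begin{proposition}\label{prop:R}
The space $R$ is a smooth irreducible variety, and $R\to M_G^\delta$ is a good quotient by $H$ which satisfies \textup{(a)} and \textup{(b)}.
\end{proposition}

\begin{proof}
Endomorphisms of the semistable bundle $\ad E$ have constant rank. An automorphism of $E$ which is trivial at $p$ is therefore central, and hence trivial. Thus $R$ is a smooth irreducible algebraic space. It is a $G$-torsor over $\Bun_G^{\delta,ss}$, whose good moduli space is $M_G^\delta$. It follows that $R\to M_G^\delta$ is affine \cite[Proposition 3.3]{Alp}, and is a good quotient.

Let $X^\circ$ be the locus of stable bundles with automorphism group $Z$; by Luna's slice theorem, the quotient map is a principal $H$-bundle over it. We bound the codimension of the complement as in \cite[Theorem II.6]{Fal}. A strictly semistable bundle reduces to a proper parabolic subgroup $P$, with adjoint bundle of degree 0. Such bundles thus form a locus of codimension at least $(g-1)\dim G/P\geq2$. A stable bundle with a noncentral automorphism reduces to the centralizer $L$ of a noncentral semisimple element, and this gives codimension at least $(g-1)\dim G/L\geq2$. This proves (a).

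An element $\gamma\in H$ of finite order has a lift $s\in G$ of finite order. It fixes a framed bundle $E$ precisely when $E$ has an automorphism with value $s$ at $p$; this automorphism is unique, and has finite order. It splits $\ad E$ into eigenbundles, which are semistable of degree 0. By Riemann--Roch, the tangent space $H^1(C,\ad E(-p))$ of $R$ is then isomorphic to $\mathfrak g^{\oplus g}$ as a representation of $\gamma$. This proves (b).
\end{proof}

\subsection{The faces of the alcove}
For $J\subsetneq\tD$, let $\alc_J$ be the open face of $\alc$ lying on exactly the walls indexed by $J$. The classes $\gamma\in H$ with $\gamma^m=1$ correspond bijectively to the $\Omega$-orbits on $\alc\cap\frac1mP^\vee$: to a point $b$ we attach the image of $s=\exp(2\pi ib)\in G$.

Let $b\in\alc_J$. Since the derived group is simply connected, the centralizer of $s$ in $G$ is connected \cite{Ste}, and it equals $L_J$. The stabilizer of $b$ in $P^\vee\rtimes W$ is $W_J\rtimes\Omega_b$, where $\Omega_b$ is the stabilizer in $\Omega$. Hence the preimage $\widetilde L\subset G$ of $Z_H(\gamma)$ is an extension of $\Omega_b$ by $L_J$.

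We introduce the finite union
\[
\NN_J=\bigsqcup_{\kappa\in\Lambda_J(\delta),\ \bar\kappa=0}\Bun_{L_J}^{\kappa,ss}.
\]
If $zJ=J$, then conjugation by a lift of $z$ to the normalizer of $T$ is an automorphism of $L_J$, and it induces an automorphism of $\NN_J$. Its action on cohomology does not depend on the lift.

\begin{lemma}\label{lem:sector}
The stack $\YY=[R^\gamma/Z_H(\gamma)]$ has pure dimension $\dim M_G^\delta-2(g-1)(N-N_J)$, and
\[
\Pi(\YY)=\frac{(1-q)^{\dim Z}}{|\Omega_b|}\sum_{z\in\Omega_b}\Pi(\NN_J;z).
\]
\end{lemma}

\begin{proof}
Elements of finite order are rigid up to conjugacy. An automorphism of finite order with value $s$ at $p$ is therefore conjugate to $s$ everywhere, and amounts to a reduction of the framed bundle to $L_J$. Thus $[R^\gamma/L_J]$ is the stack of those $L_J$-bundles $E$ whose extension $E_G$ is semistable of type $\delta$.

If $E_G$ is semistable, then so is $E$, since $\ad E$ is a direct summand of $\ad E_G$. If $E$ is semistable of type $\kappa$, then the connected center of $L_J$ splits $\ad E_G$ into semistable bundles, whose slopes are 0 and the values of the roots of $G$ on $\bar\kappa$. In this case, $E_G$ is semistable if and only if $\bar\kappa=0$. We conclude that $[R^\gamma/L_J]=\NN_J$, which gives the dimension, and that
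\[
H^\bullet_{\widetilde L}(R^\gamma)=H^\bullet(\NN_J)^{\Omega_b}.
\]
Finally, the homomorphism $\widetilde L\to Z_H(\gamma)\times G/[G,G]$ is surjective with finite kernel. The left-hand side is thus the tensor product of $H^\bullet(\YY)$ with the cohomology of the classifying space of a torus of dimension $\dim Z$.
\end{proof}

\begin{proposition}\label{prop:alcove}
We have
\[
\Est(M_G^\delta)=\frac{(1-q)^{\dim Z}}{|\Omega|}\sum_{z\in\Omega}\ \sum_{\substack{J\subsetneq\tD\\ zJ=J}}(-1)^{o(J,z)-1}q^{(g-1)(N-N_J)}\,\Pi(\NN_J;z).
\]
\end{proposition}

\begin{proof}
We use \eqref{eq:PiE} and Lemma \ref{lem:sector}, and replace the sum over $\Omega$-orbits by a sum over points $b$ with weights $|\Omega_b|/|\Omega|$. This shows that $q^{\dim M_G^\delta}e_m(u^{-1},v^{-1})$ equals
\[
\frac{(1-q)^{\dim Z}}{|\Omega|}\sum_{z\in\Omega}\sum_{zJ=J}\#\bigl(\alc_J^z\cap\tfrac1mP^\vee\bigr)\,q^{(g-1)(N-N_J)}\,\Pi(\NN_J;z).
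\]
The vertices of $\alc_J$ are indexed by $\tD\setminus J$, so the fixed set $\alc_J^z$ is an open rational simplex of dimension $o(J,z)-1$. For $m$ sufficiently divisible, the number of its points in $\frac1mP^\vee$ is a polynomial in $m$ with constant term $(-1)^{o(J,z)-1}$. The statement now follows from Proposition \ref{prop:R}, Theorem \ref{thm:mckay} and \eqref{eq:PD}.
\end{proof}

\section{Combinatorics of the inversion}\label{sec:inversion}

Fix $z\in\Omega$. Throughout this section, \emph{all subsets of $\tD$ are assumed to be proper and $z$-stable, and all elements of the groups $\Lambda_I$ over which we sum are assumed to be $z$-fixed}. For such $\nu\in\Lambda_I$, we set $\Pi_I^\nu=\Pi(\Bun_{L_I}^{\nu,ss};z)$.

\subsection{The Atiyah--Bott recursion}
For $I\subset J$, the group $L_I$ is a standard Levi subgroup of $L_J$. We denote by $\nu_J$ the image in $\Lambda_J$ of $\nu\in\Lambda_I$, and set
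\[
d_I^J(\nu)=(g-1)(N_J-N_I)+\langle2\rho_J-2\rho_I,\nu\rangle.
\]
This is well defined, because $2\rho_J-2\rho_I$ vanishes on $I^\vee$. For $I\subset K\subset J$, we have $d_I^J(\nu)=d_I^K(\nu)+d_K^J(\nu_K)$.

\begin{lemma}\label{lem:AB}
For every $z$-fixed $\kappa\in\Lambda_J$,
\[
P_J(z)=\sum_{I\subset J}\ \sum_{\nu}q^{d_I^J(\nu)}\,\Pi_I^\nu,
\]
where $\nu\in\Lambda_I$ satisfies $\nu_J=\kappa$ and $\langle\alpha,\bar\nu\rangle>0$ for all $\alpha\in J\setminus I$.
\end{lemma}

\begin{proof}
Lift $V_J$ to a $z$-stable space of generators of $H^\bullet(BL_J,\Q)$. By \cite{AB} (see also \cite{HS}), the cohomology of $\Bun_{L_J}^\kappa$ is the free graded-commutative algebra on the K\"unneth components of positive degree of the corresponding characteristic classes. The space $V_{J,d}$ contributes one copy of itself of Hodge type $(d,d)$, $g$ copies of each of the types $(d,d-1)$ and $(d-1,d)$, and, if $d\geq2$, one copy of type $(d-1,d-1)$. Characteristic classes are natural with respect to automorphisms of $L_J$, and hence $\Pi(\Bun_{L_J}^\kappa;z)=P_J(z)$.

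The Harder--Narasimhan strata of $\Bun^\kappa_{L_J}$ are indexed by the pairs $(I,\nu)$ satisfying the stated conditions, without the requirement of $z$-invariance \cite{AB,LR}. The stratum of $(I,\nu)$ is smooth of codimension $d_I^J(\nu)$, and its natural map to $\Bun_{L_I}^{\nu,ss}$ induces an isomorphism on cohomology. Since $z$ permutes the simple roots of $L_J$, it permutes the strata according to its action on these pairs. We remove the strata in order of codimension and take traces in the Gysin sequences. Only the $z$-stable strata contribute, and the formula follows.
\end{proof}

\subsection{Solving the recursion}
For $I\subset J$ and $\nu\in\Lambda_I$, define the numbers $c_\alpha^J(\nu)$ by
\[
\bar\nu-\overline{\nu_J}=\sum_{\alpha\in J\setminus I}c^J_\alpha(\nu)\,\overline{\alpha^\vee},
\]
where $\overline{\alpha^\vee}$ is the projection to $\mathfrak a_I$. Since $\langle2\rho_J,\alpha^\vee\rangle=2$ for $\alpha\in J$, we have
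\begin{equation}\label{eq:exponent}
\langle2\rho_J-2\rho_I,\nu\rangle=\sum_{\alpha\in J\setminus I}m_\alpha c_\alpha^J(\nu).
\end{equation}
For $z=1$, the next statement is the inversion formula of \cite{LR}. As there, the proof comes down to Langlands' combinatorial lemma.

\begin{proposition}\label{prop:inv}
For every $z$-fixed $\kappa\in\Lambda_J$,
\[
\Pi_J^\kappa=\sum_{K\subset J}(-1)^{o(K,z)-o(J,z)}P_K(z)\sum_{\nu'}q^{d_K^J(\nu')},
\]
where $\nu'\in\Lambda_K$ satisfies $\nu'_J=\kappa$ and $c^J_\alpha(\nu')>0$ for all $\alpha\in J\setminus K$.
\end{proposition}

\begin{proof}
By \eqref{eq:exponent}, the right-hand side converges as a formal power series. In the term indexed by $(K,\nu')$, we expand $P_K(z)$ by Lemma \ref{lem:AB} applied to $\nu'$. The result is a combination of the series $q^{d_I^J(\nu)}\Pi_I^\nu$, with $I\subset J$ and $\nu_J=\kappa$.

Fix $(I,\nu)$. The numbers $\langle\alpha,\bar\nu\rangle$ and $c_\alpha^J(\nu)$ are constant on each $z$-orbit $O\subset J\setminus I$. Let $\epsilon_O$ be 1 if the first of them is positive and 0 otherwise, and define $\epsilon'_O$ in the same way using the second. Since $c^J_\alpha(\nu_K)=c^J_\alpha(\nu)$ for $\alpha\in J\setminus K$, the coefficient of $q^{d_I^J(\nu)}\Pi_I^\nu$ is
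\[
\sum_{I\subset K\subset J}\ \prod_{O\subset K\setminus I}\epsilon_O\prod_{O\subset J\setminus K}(-\epsilon'_O)=\prod_{O\subset J\setminus I}(\epsilon_O-\epsilon'_O).
\]
This equals 1 if $I=J$. Suppose that $I\neq J$ and that the product is nonzero. Then $c_\alpha^J(\nu)\langle\alpha,\bar\nu\rangle\leq0$ for all $\alpha\in J\setminus I$. The vector $x=\bar\nu-\overline{\nu_J}$ satisfies $\langle\alpha,x\rangle=\langle\alpha,\bar\nu\rangle$ for these $\alpha$, and hence
\[
(x,x)=\sum_{\alpha\in J\setminus I}c_\alpha^J(\nu)\,(\alpha^\vee,x)\leq0.
\]
Thus $x=0$, and all $\epsilon_O$ and $\epsilon_O'$ vanish, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The series $\Pi(\NN_J;z)$ is the sum of $\Pi_J^\kappa$ over the $z$-fixed $\kappa\in\Lambda_J(\delta)$ with $\bar\kappa=0$. We substitute Proposition \ref{prop:inv} into Proposition \ref{prop:alcove}, and find that the sum over $J$ in the latter equals
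\[
\sum_I(-1)^{o(I,z)-1}q^{(g-1)(N-N_I)}P_I(z)\sum_{J\supset I}\ \sum_\nu q^{\langle2\rho_J-2\rho_I,\nu\rangle}.
\]
Here $\nu$ runs over the elements of $\Lambda_I(\delta)$ for which $\bar\nu$ is a combination of the vectors $\overline{\alpha^\vee}$, $\alpha\in J\setminus I$, with strictly positive coefficients.

By the uniqueness of \eqref{eq:coords}, each $z$-fixed $\nu\in\Lambda_I(\delta)$ occurs for exactly one $J$, namely
\[
J=I\cup\{\alpha\mid c_\alpha(\nu)>0\},
\]
which is proper and $z$-stable. By \eqref{eq:exponent}, its exponent is $\|\nu\|$. The inner double sum is therefore $S_I(z)$, and part (i) follows.

For part (ii), write $a=(a_\alpha)_{\alpha\notin I}$. By \eqref{eq:comarks}, the set $\Lambda_I(\delta)$ is a torsor under
\[
Q^\vee/\Z I^\vee=\Z^{\tD\setminus I}/\Z a.
\]
The class of a vector $\mathbf n$ is $z$-fixed if and only if $z\mathbf n-\mathbf n\in\Z a$. Summing the coordinates, we see that this means $z\mathbf n=\mathbf n$.

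For $\nu=\nu_0+[\mathbf n]$, we have $c(\nu)=c(\nu_0)+\mathbf n+\mu a$ for a unique $\mu\in\Q$, and adding $a$ to $\mathbf n$ decreases $\mu$ by 1. Thus the $z$-fixed elements $\nu$ correspond bijectively to the pairs $(\mu,c)$, where $\mu\in\Q/\Z$, and $c$ is a $z$-invariant vector with $c_\alpha\in b_\alpha(\mu)+\Z$ and $\min c_\alpha=0$. For fixed $\mu$, we sum $q^{\sum m_\alpha c_\alpha}$ over the $z$-invariant vectors in these residue classes with all $c_\alpha\geq0$, and subtract the sum over those with all $c_\alpha>0$. Both sums are products of geometric series, one for each orbit, and their difference is the term of \eqref{eq:S} indexed by $\mu$. This completes the proof of Theorem \ref{thm:main}.

\section{Applications of the closed formula}\label{sec:appl}

In this section, $G$ is simple and simply connected, of rank $\ell$.

\subsection{The stringy Euler number}
We prove Corollary \ref{cor:appl}(i). Set $u=v$, and let $u\to1$ in the term of \eqref{eq:main} indexed by $(z,I)$.

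The space $V_{I,1}$ is dual to $\Q^{\tD\setminus I}/\Q a$, so its $z$-fixed part has dimension $o(I,z)-1$. By \eqref{eq:S}, the pole of $S_I(z)$ at $q=1$ has order at most $o(I,z)-1$. By \eqref{eq:P}, each eigenvalue 1 of $z$ on $V_{I,d}$ contributes to $P_I(z)$ a zero of order $2g-1$ if $d=1$, and of order $2g-2$ if $d\geq2$. The term thus vanishes to order at least $(2g-2)\dim V_I^z$.

If $I\neq\emptyset$, the sum of the squares of the roots of $L_I$ gives a nonzero $z$-fixed element of $V_{I,2}$. Hence only the terms with $I=\emptyset$ and $o(\emptyset,z)=1$ survive. The group $\Omega$ is transitive on $\tD$ only for $G=\SL_r$, and in that case $o(\emptyset,z)=1$ holds for the $\varphi(r)$ generators of $\Omega\cong\Z/r$. For each of them, $S_\emptyset(z)=1$ and $\chi_1(t)=1+t+\dots+t^{r-1}$, so $P_\emptyset(z)$ tends to $r^{2g-1}$. Dividing by $|\Omega|=r$, we obtain the result.

\subsection{Failure of polynomiality}
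We now prove Corollary \ref{cor:appl}(ii). Substituting $v=q/u$, we view \eqref{eq:main} as a Laurent polynomial in $u$ with coefficients in $\Q(q)$. If $\Est(M_G)$ were a polynomial, these coefficients would be polynomials in $q$.

We have $\dim V_I=\ell$ and $\sum_d(d-1)\dim V_{I,d}=N_I$. The coefficient of the highest power $u^{g\ell}$ is therefore $(-1)^{g\ell}q^{(g-1)N}\Theta(q)$, where
\[
\Theta(q)=\frac1{|\Omega|}\sum_{z,I}(-1)^{o(I,z)-1}\,\frac{\det(z\mid V_I)^g\;q^{N_I}\,S_I(z)}{\chi_1(q)\prod_{d\geq2}\chi_d(q^{d-1})\chi_d(q^d)}.
\]
The denominator has degree $2N_I+\ell$, and $S_I(z)$ is bounded as $q\to\infty$ by \eqref{eq:S}. Hence $\Theta(\infty)=0$.

At $q=0$, only $I=\emptyset$ contributes, and $S_\emptyset(z)$ has constant term 1. The determinant of $z$ on $V_\emptyset$ is the sign $\operatorname{sgn}(z)=(-1)^{\ell+1-o(\emptyset,z)}$ of the permutation of $\tD$. We obtain
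\[
\Theta(0)=\frac{(-1)^\ell}{|\Omega|}\sum_{z\in\Omega}\operatorname{sgn}(z)^{g+1},
\]
which equals $(-1)^\ell$ under our hypothesis. Thus $\Theta$ is a nonzero rational function which is regular at 0 and vanishes at infinity. It must have a pole at some $q\neq0$, and so $\Est(M_G)$ is not a polynomial.

\subsection{The group $G_2$}
We close by writing out \eqref{eq:main} for the smallest exceptional group. Here $\Omega$ is trivial, $N=6$, and $\tD=\{\alpha_0,\alpha_1,\alpha_2\}$, with $\alpha_2$ short and $(a_\alpha)=(1,2,1)$.
\begin{itemize}
\item The three subsets with two elements give the groups $G_2$, $\SL_3$ and $\mathrm{SO}_4$, with $S_I=1$, $1$ and $2$.
\item For $I=\{\alpha_0\}$, $\{\alpha_1\}$ and $\{\alpha_2\}$, the numbers $m_\alpha$ are $(3,2)$, $(3,5)$ and $(2,3)$.
\item For $I=\emptyset$, all $m_\alpha$ are equal to 2.
\end{itemize}
In the notation of \S\ref{sec:rank1}, we obtain, for every $g\geq2$,
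\begin{multline*}
\Est(M_{G_2})=\mathsf p_2\mathsf p_6+q^{3g-3}\,\mathsf p_2\mathsf p_3+2q^{4g-4}\,\mathsf p_2^2
+q^{6g-6}\,(\mathsf p_1^+)^2\,\frac{(1+q^2)^2}{(1-q^2)^2}\\
-q^{5g-5}\,\mathsf p_1^+\mathsf p_2\left(\frac{2(1+q)(1+q^2)}{1-q^3}+\frac{1-q^8}{(1-q^3)(1-q^5)}\right).
\end{multline*}

\end{document}
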